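# An elementary proof of the dimension theorem for the Fibonacci density of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the density of states measure of the Fibonacci Hamiltonian is exact-dimensional, and that its dimension is analytic in the coupling, tends to 1 at zero coupling, and is strictly smaller than the dimension of the spectrum. The proof covers all positive couplings at once. It rewrites the trace recursion as a system of equations for angles, which can be solved by the contraction principle uniformly in the coupling.

## 1. Introduction

Let $\alpha=(\sqrt5-1)/2$. The Fibonacci Hamiltonian acts on $\ell^2(\mathbb Z)$ by
$$(H_{V,\xi}\varphi)(n)=\varphi(n+1)+\varphi(n-1)+V\,\mathbf 1_{[1-\alpha,1)}(n\alpha+\xi \bmod 1)\,\varphi(n).$$
Let $\Sigma_V$ be its spectrum, $\nu_V$ its density of states measure, and $N_V(E)=\nu_V(-\infty,E]$.

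**Theorem.** *For every $V>0$ there is $d_V\in(0,1)$ such that*
$$\lim_{\varepsilon\downarrow0}\frac{\log\nu_V(E-\varepsilon,E+\varepsilon)}{\log\varepsilon}=d_V\qquad\text{for $\nu_V$-almost every }E.$$
*The function $V\mapsto d_V$ is real-analytic on $(0,\infty)$, and $\lim_{V\downarrow0}d_V=1$. Moreover, $d_V<\dim_H\Sigma_V$ for every $V>0$.*

### Previous results

Damanik and Gorodetski [DG12, Theorems 1.1 and 1.2] proved this for small $V$, with $C^\infty$ in place of analytic. Pollicott [Pol] obtained analyticity using dynamical zeta functions. Damanik, Gorodetski and Yessen [DGY] removed the restriction on $V$.

These proofs rest on two substantial theorems: the trace map is uniformly hyperbolic [Cas, DG09, Can], and its stable manifolds are transversal to the line of initial conditions [Cas, DG09, DGY]. The argument of [DG12] also uses the analysis of gaps in [DG11], $C^1$ stable foliations, normal hyperbolicity, and the thermodynamic formalism. Another approach, through Raymond's band structure [Ray, Qu], requires large coupling.

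### What is new

The statement is known; the contribution is the proof, which uses none of the results just listed. Its new ingredient is the system of angle equations (2). One differentiation (Lemma 1) gives contraction constants independent of $V\ge0$. This replaces both hyperbolicity and transversality, including the analysis near the singular points of the Cayley cubic.

Several ideas are borrowed.

- The combinatorics of the coding goes back to Casdagli [Cas] and Raymond [Ray].
- That $N_V$ is constant along a coded energy is an idea found in [DG12] and, for all Sturmian potentials, in [BBL].
- Finding orbits with prescribed symbols by a contraction in sequence space is familiar from the anti-integrable limit [AA, SM].
- As in [DG12, DGY], the strict inequality comes from comparing periodic orbits.

### What is assumed

We use two standard facts about the operator.

**(F1)** [Hof, DF] The function $N_V$ is continuous, and $\operatorname{supp}\nu_V=\Sigma_V$. The proportion of eigenvalues of $H_{V,0}|_{[1,L]}$ below $E$ tends to $N_V(E)$ as $L\to\infty$. This holds with Dirichlet boundary conditions, and hence with periodic ones, which differ by a perturbation of rank two. Also $N_0(2\cos\theta)=1-\theta/\pi$ for $\theta\in[0,\pi]$.

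**(F2)** [KKT, Süt] Let $F_0=F_1=1$ and $F_{k+1}=F_k+F_{k-1}$. For $k\geq1$, let $x_k(E)$ be half the trace of the transfer matrix of $H_{V,0}$ over $[1,F_k]$. Then $x_k(E)$ is the first coordinate of
$$T^{k-1}\Big(\frac{E-V}2,\frac E2,1\Big),\qquad T(x,y,z)=(2xy-z,x,y).$$

The other tools are the contraction principle, the analytic implicit function theorem in Banach spaces, Birkhoff's theorem, and the mass distribution principle: a set carrying a measure of exact dimension $d$ has Hausdorff dimension at least $d$.

## 2. The angle equations

For $V>0$ put
$$\rho(a)=\frac{\sin a}{\sqrt{\sin^2a+V^2/4}},\qquad g(a,b)=\arccos\big(\rho(a)\cos b\big),$$
$$W(a,b)=\sqrt{\sin^2a\,\sin^2b+V^2/4},\qquad p(a,b)=\frac{\sin a\,\sin b}{W(a,b)}.$$
These functions are analytic in $(V,a,b)\in(0,\infty)\times\mathbb R^2$. For $a,b\in[0,\pi]$ we have $0\le p<1$, and $g(a,b)\in(0,\pi)$ lies between $b$ and $\pi/2$. Furthermore,
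$$g(\pi-a,b)=g(a,b)=\pi-g(a,\pi-b),\qquad \sin a\,\sin g(a,b)=\rho(a)W(a,b).\tag{1}$$

Given $b,c\in[0,\pi]$, write $\beta=g(a,b)$ and $\gamma=g(a,c)$. We consider four equations for $a\in[0,\pi]$, each named by a *letter*:
$$\begin{aligned}
\mathsf L:&\quad 3a=\beta+\gamma, &\qquad \mathsf M:&\quad 2a=\beta+\gamma,\\
\mathsf R:&\quad 3a=\beta+\gamma+\pi, &\qquad \mathsf A:&\quad 2a=(\pi-\beta)+\gamma.
\end{aligned}\tag{2}$$

**Lemma 1.** *Equation $s$ has a unique solution $a=f_s(b,c)$. It lies in $(0,\pi)$, is analytic in $(V,b,c)$, and satisfies*
$$\partial_bf_s=\pm\frac{p(a,b)}D,\qquad \partial_cf_s=\frac{p(a,c)}D.$$
*The minus sign occurs exactly for $s=\mathsf A$. We have $8/3\le D\le6$ for $s=\mathsf L,\mathsf R$, and $2\le D\le4$ for $s=\mathsf M,\mathsf A$.*

*Proof.* By (1), $f_{\mathsf R}(b,c)=\pi-f_{\mathsf L}(\pi-b,\pi-c)$ and $f_{\mathsf A}(b,c)=f_{\mathsf M}(\pi-b,c)$. So it suffices to study $G(a)=ma-\beta-\gamma$ for $m=2,3$. Since $\rho'/\rho=(1-\rho^2)\cot a$, differentiating $\cos g=\rho\cos b$ gives
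$$\partial_ag=-(1-\rho^2)\cot a\,\cot g,\qquad \partial_bg=p(a,b).$$
We have $G(0)<0<G(\pi)$. At any zero of $G$ we have $\beta+\gamma=ma$, so
$$D:=G'(a)=m+\kappa\cot a\,\sin ma,\qquad \kappa=\frac{1-\rho^2}{\sin\beta\,\sin\gamma}.\tag{3}$$
Here $0<\kappa\le1$, because $\sin^2\beta$ and $\sin^2\gamma$ are at least $1-\rho^2$.

If $m=2$, then $\cot a\sin2a=2\cos^2a\in[0,2]$. If $m=3$, then $a\le2\pi/3$, so $x=\cos a\ge-1/2$ and $\cot a\sin 3a=x(4x^2-1)\in[-1/3,3]$. This proves the bounds on $D$. As $G'>0$ at every zero, the zero is unique. The implicit function theorem gives the rest. ∎

For $V=0$ we set $g(a,b)=b$. The $f_s$ are then affine, and the derivative formulas hold with $p=1$ and $D=m$.

As $V\downarrow0$, we have $G(a)\to ma-b-c$ for each $a\in(0,\pi)$. Since $G$ is negative before its zero and positive after it, each $f_s$ converges pointwise to its affine version. The derivative bounds make this convergence uniform. On compact subsets of $(0,\pi)^2$ the gradients also converge uniformly, because there $p\to1$ and $\kappa\to0$.

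We now relate (2) to the trace map. Put $y_\pm(a,b)=\cos a\cos b\pm W(a,b)$, which is symmetric in $a$ and $b$, and
$$P(a,b)=(\cos a,\ y_+(a,b),\ \cos b),\qquad Q(a,b)=(y_-(a,b),\ \cos a,\ \cos b).$$
Write $X\sim Y$ if $X,Y\in\mathbb R^3$ differ by an even number of sign changes. The map $T$ preserves this relation.

**Lemma 2.** *Let $V>0$ and $a=f_s(b,c)$. Then*
$$T^2P(a,b)\sim P(c,a)\ \ (s=\mathsf L,\mathsf R),\qquad T^2P(a,b)=Q(c,a)\ \ (s=\mathsf M),\qquad TQ(a,b)\sim P(c,a)\ \ (s=\mathsf A).$$

*Proof.* The even function $z(t)=\cos t/\rho(a)$ satisfies $z(t+a)=2z(t)\cos a-z(t-a)$ and $z(t+\pi)=-z(t)$. By (1), $z(\beta)=\cos b$ and $z(\beta\mp a)=y_\pm(a,b)$. The same holds with $\gamma,c$ in place of $\beta,b$. Hence
$$\begin{aligned}
T^2P(a,b)&=\big(z(3a-\beta),\,z(2a-\beta),\,\cos a\big), & P(c,a)&=\big(z(\gamma),\,z(\gamma-a),\,\cos a\big),\\
TQ(a,b)&=\big(z(2a+\beta),\,z(a+\beta),\,\cos a\big), & Q(c,a)&=\big(z(\gamma+a),\,z(\gamma),\,\cos a\big).
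\end{aligned}$$
Now substitute (2). ∎

## 3. Solving the equations

We use the three *blocks* $\mathsf L$, $\mathsf C=\mathsf{MA}$ and $\mathsf R$. Let $\Omega=\{\mathsf L,\mathsf C,\mathsf R\}^{\mathbb Z}$, with shift $\sigma$. For a word $w$ of $n$ blocks, let $[w]=\{\omega:\omega_1\cdots\omega_n=w\}$.

Spell out $\omega\in\Omega$ as a sequence of letters $(s_j)$, with the block $\omega_1$ starting at $j=1$. Consider the system
$$\theta_j=f_{s_j}(\theta_{j-1},\theta_{j+1}),\qquad\theta_j\in[0,\pi],\tag{4}$$
in three versions:

- **(Z)** for all $j\in\mathbb Z$;
- **(P)** for $j\ge1$, with $\theta_0=0$;
- **(Q)** for $j\ge0$, with $s_0$ replaced by $\mathsf A$ and $\theta_{-1}=0$.

**Lemma 3.** *For $V\ge0$, each version has a unique solution, and each $\theta_j$ is continuous in $(V,\omega)$. If $\theta$ and $\theta'$ solve any of the versions, with the same $V$ and the same letters $s_1,\dots,s_\ell$, then*
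$$\sum_{j=0}^{\ell+1}|\theta_j-\theta'_j|\le16\pi.\tag{5}$$

*Proof.* Write (4) as $\theta=\mathcal F\theta$. We claim that the gradient of $(\mathcal F^2\theta)_j$ has $\ell^1$-norm at most $3/4$. Every $\nabla f_s$ has $\ell^1$-norm at most $1$, and at most $3/4$ if $s=\mathsf L,\mathsf R$. This settles the case $s_j=\mathsf L,\mathsf R$.

If $s_j=\mathsf M,\mathsf A$, the chain rule gives at most four terms, each of modulus at most $1/4$. Two of them make up the derivative with respect to $\theta_j$:
$$\partial_bf_{s_j}\,\partial_cf_{s_{j-1}}+\partial_cf_{s_j}\,\partial_bf_{s_{j+1}}.$$
These two have opposite signs, since exactly one of $s_j,s_{j+1}$ is $\mathsf A$. The claim follows.

Thus $\mathcal F^2$ is a $3/4$-contraction in the supremum norm, which gives existence and uniqueness. Each $\theta_j$ is a uniform limit of iterates that are continuous in $(V,\omega)$. Finally, the claim shows inductively that $|\theta_j-\theta_j'|\le\pi(3/4)^i$ for $2i\le j\le\ell+1-2i$. Summing gives (5). ∎

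Next we linearize along the solution of (Z). Put
$$(u_j,v_j)=\nabla f_{s_j}(\theta_{j-1},\theta_{j+1}),\qquad \phi_j(r)=\frac{v_j}{1-u_jr}.$$
If $\Delta_j=u_j\Delta_{j-1}+v_j\Delta_{j+1}$ and $\Delta_{j-1}=r\Delta_j$, then $\Delta_j=\phi_j(r)\Delta_{j+1}$. By Lemma 1, on $[0,1]$ we have
$$0\le\phi_j\le1,\quad|\phi_j'|\le1;\qquad\quad \phi_j\le\tfrac35,\quad|\phi_j'|\le\tfrac12\quad\text{if }s_j\ne\mathsf M.\tag{6}$$
Since $\mathsf{MM}$ never occurs, there is a unique sequence $(r_j)_{j\in\mathbb Z}$ in $[0,1]$ with
$$r_j=\phi_j(r_{j-1}).\tag{7}$$
It satisfies $r_j\le5/7$ and
$$|r_j-\phi_j\circ\cdots\circ\phi_{j-2k+1}(0)|\le2^{-k}.\tag{8}$$

For fixed $V>0$, all the $f_s$ take values in one compact interval $K\subset(0,\pi)$, and $\partial_cf_s$ is bounded away from zero on $[0,\pi]\times K$. So $r_j\ge\frac23v_j$ is bounded away from zero. The latter is also true for $V=0$. Define
$$\psi_V(\omega)=\begin{cases}-\log r_1,&\omega_1=\mathsf L,\mathsf R,\\-\log(r_1r_2),&\omega_1=\mathsf C.\end{cases}$$
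This is a positive continuous function on $\Omega$. If $\omega_1\cdots\omega_n$ has $\ell$ letters, then by uniqueness
$$S_n\psi_V(\omega):=\sum_{i=0}^{n-1}\psi_V(\sigma^i\omega)=-\log(r_1\cdots r_\ell).$$

## 4. The density of states comes from a Bernoulli measure

The images of $[0,1]$ under the maps
$$\tau_{\mathsf L}(t)=\alpha^2t,\qquad\tau_{\mathsf C}(t)=\alpha^2+\alpha^3t,\qquad\tau_{\mathsf R}(t)=\alpha+\alpha^2t$$
tile $[0,1]$ from left to right. Let $t(\omega)=\lim_n\tau_{\omega_1}\circ\cdots\circ\tau_{\omega_n}(0)$. Let $\mathbb P$ be the Bernoulli measure on $\Omega$ with weights $(\alpha^2,\alpha^3,\alpha^2)$. Under $\mathbb P$, the variable $t$ is uniform on $[0,1]$.

Using the solutions of (P) and (Q) respectively, define
$$E_V^P(\omega)=V+2\cos\theta_1,\qquad E_V^Q(\omega)=2\cos\theta_0.$$

**Lemma 4.** *For all $V\ge0$,*
$$N_V(E_V^P(\omega))=1-\alpha\,t(\omega),\qquad N_V(E_V^Q(\omega))=\alpha^2(1-t(\omega)).\tag{9}$$
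*Consequently $\nu_V=\alpha\,(E_V^P)_*\mathbb P+\alpha^2(E_V^Q)_*\mathbb P$, and both maps take values in $\Sigma_V$.*

*Proof.* First let $V=0$. If a block $\mathsf L$, $\mathsf R$ or $\mathsf C$ starts at $j$, then (2) gives, respectively,
$$\theta_{j+1}=3\theta_j-\theta_{j-1};\qquad \theta_{j+1}=3\theta_j-\theta_{j-1}-\pi;\qquad \begin{cases}\theta_{j+1}=2\theta_j-\theta_{j-1},\\ \theta_{j+2}=5\theta_j-2\theta_{j-1}-\pi.\end{cases}$$
Put $t_j=(\theta_j-\alpha^2\theta_{j-1})/(\pi\alpha)$. Since $2-\alpha^2=\alpha^{-1}$, $3-\alpha^2=\alpha^{-2}$ and $5-2\alpha^2=\alpha^{-3}$, we get
$$t_j=\tau_B(t_{j'})\quad\text{if the block $B$ occupies the positions }j,\dots,j'-1.\tag{10}$$
As $(t_j)$ is bounded, $t_1=t(\omega)$. In (P) this gives $\theta_1=\pi\alpha t$. In (Q), where $2\theta_0=\pi+\theta_1$, it gives $\theta_0=\pi(\alpha+\alpha^2t)$. The formula for $N_0$ now yields (9).

Next fix $\omega$, and let $E_V$ be either of the two energies. For $V>0$, the point $((E_V-V)/2,E_V/2,1)$ equals $P(\theta_1,0)$ or $Q(\theta_0,0)$. By Lemma 2 and (F2), there are infinitely many pairs $(k,j)$, independent of $V$ and with $k\to\infty$, such that
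$$|x_k(E_V)|=|\cos\theta_j|<1\qquad\text{for all }V>0.$$
For such $k$, the transfer matrix does not have eigenvalue $1$. So $E_V$ is not an eigenvalue of $H_{V,0}|_{[1,F_k]}$ with periodic boundary conditions. By continuity, the number $n_k$ of eigenvalues below $E_V$ is the same for all $V>0$. At $V=0$, again by continuity, $n_k$ lies between the number of eigenvalues $<E_0$ and the number $\le E_0$. Thus (F1) gives
$$N_V(E_V)=\lim n_k/F_k=N_0(E_0),$$
which proves (9).

Let $\nu=\alpha(E_V^P)_*\mathbb P+\alpha^2(E_V^Q)_*\mathbb P$. By (9), $N_V$ pushes $\nu$ forward to Lebesgue measure on $[0,1]$. The inclusions
$$\{N_V<N_V(E)\}\subset(-\infty,E]\subset\{N_V\le N_V(E)\}$$
then give $\nu(-\infty,E]=N_V(E)$. The last assertion holds because the two maps are continuous and $\mathbb P$ has full support. ∎

## 5. The size of cylinders

Fix $V>0$ and let $\mathcal E$ be either $E_V^P$ or $E_V^Q$. Put $\Lambda(w)=\operatorname{diam}\mathcal E([w])$. In this section, the positive constants $c_0,C$ and those implicit in $\asymp$ depend only on $V$.

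**Lemma 5.** *For every word $w$ of $n\ge0$ blocks:*

(a) *$\Lambda(w)\asymp\exp(-S_n\psi_V(\omega))$ for all $\omega\in[w]$. In particular, $\Lambda(ww')\asymp\Lambda(w)\Lambda(w')$.*

(b) *If $\omega\in[w\mathsf C]$ and $\omega'\notin[w]$, then $|\mathcal E(\omega)-\mathcal E(\omega')|\ge c_0\Lambda(w)$.*

*Proof.* (a) Let $w$ have $\ell$ letters, and let $\phi_j,r_j$ be those of $\omega$. Take $\omega',\omega''\in[w]$. Let $\theta',\theta''$ be the one-sided solutions defining $\mathcal E(\omega'),\mathcal E(\omega'')$, and put $\Delta=\theta'-\theta''$.

The energy is $V+2\cos\theta_1$ or $2\cos f_{\mathsf A}(0,\theta_1)$. Both are bi-Lipschitz functions of $\theta_1\in K$. Also $\Delta_0=\tilde r_0\Delta_1$ for some $\tilde r_0\in[0,1/2]$.

By the mean value theorem, $\Delta_j=\tilde u_j\Delta_{j-1}+\tilde v_j\Delta_{j+1}$ for $1\le j\le\ell$, where $(\tilde u_j,\tilde v_j)$ is $\nabla f_{s_j}$ at an intermediate point. Hence
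$$\Delta_j=\tilde r_j\Delta_{j+1},\qquad \tilde r_j=\frac{\tilde v_j}{1-\tilde u_j\tilde r_{j-1}}\in[1/C,1].$$
The gradients are Lipschitz, so (5) gives $\sum_{j=1}^\ell\eta_j\le C$, where $\eta_j=|\tilde u_j-u_j|+|\tilde v_j-v_j|$. By (6),
$$|\tilde r_j-r_j|\le\tfrac12|\tilde r_{j-2}-r_{j-2}|+C(\eta_j+\eta_{j-1})\qquad(2\le j\le\ell).$$
Summing, and using that $r_j$ and $\tilde r_j$ are bounded below, we get $\sum_{j=1}^{\ell}|\log\tilde r_j-\log r_j|\le C$. Therefore
$$|\mathcal E(\omega')-\mathcal E(\omega'')|\asymp|\Delta_1|\asymp r_1\cdots r_\ell\,|\Delta_{\ell+1}|.$$
The upper bound follows from $|\Delta_{\ell+1}|\le\pi$.

For the lower bound, take $\omega'\in[w\mathsf L]$ and $\omega''\in[w\mathsf R]$. By (2), the Lipschitz function $3a-g(a,b)$ is at most $\pi$ at $(\theta'_{\ell+1},\theta'_\ell)$, and at least $\pi+\min g>\pi$ at $(\theta''_{\ell+1},\theta''_\ell)$. Since $|\Delta_\ell|\le|\Delta_{\ell+1}|$, this forces $|\Delta_{\ell+1}|\ge1/C$.

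(b) The point $t(\omega')$ is not in the interior of the interval $t([w])$. So one of the intervals $t([w\mathsf{LC}])$, $t([w\mathsf{RC}])$ lies strictly between $t(\omega)$ and $t(\omega')$. By (9), the corresponding energies lie between $\mathcal E(\omega)$ and $\mathcal E(\omega')$. Now apply (a). ∎

## 6. Proof of the theorem

### Exact dimension

Let $q$ be a positive probability vector on the words of $m$ blocks. Let $\mathbb P_q$ be the measure on $\Omega$ under which the words $\omega_{im+1}\cdots\omega_{(i+1)m}$, $i\in\mathbb Z$, are independent with law $q$. Put $w_n=\omega_1\cdots\omega_{mn}$. By Birkhoff's theorem, for $\mathbb P_q$-almost every $\omega$,
$$-\tfrac1n\log\mathbb P_q[w_n]\to h(q):=-\sum q\log q,\qquad -\tfrac1n\log\Lambda(w_n)\to\chi(q):=\int S_m\psi_V\,d\mathbb P_q.\tag{11}$$
Also, the integers $n$ with $\omega_{mn+1}=\mathsf C$ have positive density, so the ratio of consecutive ones tends to $1$. For these $n$, Lemma 5(b) shows that $\mu=\mathcal E_*\mathbb P_q$ satisfies
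$$\mu\big(B(\mathcal E(\omega),c_0\Lambda(w_n))\big)\le\mathbb P_q[w_n]\le\mu\big(B(\mathcal E(\omega),2\Lambda(w_n))\big),$$
where $B$ denotes an open ball. By (11) and monotonicity in the radius,
$$\mathcal E_*\mathbb P_q\ \text{ has exact dimension }\ h(q)/\chi(q).\tag{12}$$

By Lemma 4, $\nu_V$ equals $\alpha(E_V^P)_*\mathbb P$ on the open set $\{N_V>\alpha^2\}$ and $\alpha^2(E_V^Q)_*\mathbb P$ on the open set $\{N_V<\alpha^2\}$. Their union has full measure. So $\nu_V$ has exact dimension
$$d_V=\frac h{\chi_V}>0,\qquad h=(4\alpha^2+3\alpha^3)\log\frac1\alpha,\qquad\chi_V=\int\psi_V\,d\mathbb P.$$

### Analyticity

Regard the solution $\theta$ of (Z) and the sequence $r$ as elements of the Banach space of bounded Borel functions on $\Omega\times\mathbb Z$. For a given $V>0$, they take values in compact subsets of $(0,\pi)$ and $(0,1)$ respectively.

Equations (4) and (7) are fixed point equations in this space. They are analytic, being built from shifts and finitely many analytic functions. In each case, the derivative $\mathcal D$ of the right side with respect to the unknown satisfies $\|\mathcal D^2\|\le3/4$, by the proof of Lemma 3 and by (6). So $1-\mathcal D$ is invertible.

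The implicit function theorem and uniqueness show that first $\theta$, and then $r$, is analytic in $V$. Hence so are $\psi_V$, $\chi_V$ and $d_V$.

### The limit $V\downarrow0$

At $V=0$, a positive sequence with $\Delta_j=r_j\Delta_{j+1}$ solves the homogeneous form of (4). If $w=\omega_1\cdots\omega_n$ has $\ell$ letters, the linear part of (10) therefore gives
$$(1-\alpha^2r_0)\,r_1\cdots r_\ell=(1-\alpha^2r_\ell)\,\mathbb P[w].$$
Thus $S_n\psi_0=-\log\mathbb P[w]+O(1)$. Integrating and dividing by $n$ gives $\chi_0=h$. It remains to show that $\chi_V\to\chi_0$.

Each equation in (2) expresses $a$ as the mean of two or three numbers in $[0,\pi]$. Sine is concave there, and $\sin g(a,b)\ge\sin b$. So the solution of (Z) satisfies $\sin\theta_j\ge\frac13\sin\theta_{j\pm1}$.

Let $J=J(\omega)$ be the least $j\ge1$ with $s_js_{j+1}=\mathsf{LR}$. It has an exponential tail, so $\int J\,d\mathbb P<\infty$. Equation $\mathsf R$ gives $\theta_{J+1}\ge\pi/3$. Equation $\mathsf L$ then gives $\pi/9\le\theta_J\le2\pi/3$, so $\sin\theta_J\ge1/3$. Consequently,
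$$\sin\theta_j\ge3^{-1-|j-J|}\qquad\text{for all }j\in\mathbb Z,\ V\ge0.\tag{13}$$

Suppose $J<\infty$. By Lemma 3, (13) and the convergence of gradients noted after Lemma 1, each $(u_j,v_j)$ is continuous at $V=0$. By (8), so is each $r_j$. Hence $\psi_V\to\psi_0$ almost everywhere. For $V\le2$, Lemma 1 gives
$$r_j\ge\tfrac23v_j\ge\tfrac1{18}\sin\theta_j\sin\theta_{j+1}.$$
So $0\le\psi_V\le CJ$ with an absolute constant $C$. Dominated convergence gives $\chi_V\to h$, that is, $d_V\to1$.

### The strict inequality

Fix $V>0$. We compare the solutions of (Z) for two periodic sequences.

For $(\mathsf{LLRR})^\infty$, the solution is $\theta_j=\pi/3$ at each $\mathsf L$ and $\theta_j=2\pi/3$ at each $\mathsf R$. Indeed, the two neighbours of each angle then sum to $\pi$, so $\beta+\gamma=\pi$. By (3), $D=3$. Thus
$$u_j=v_j=u':=\tfrac13\,p(\pi/3,\pi/3).$$

For $\mathsf L^\infty$, the solution is a constant $a\in(0,\pi)$ with $g(a,a)=3a/2>a$. This forces $a<g(a,a)<\pi/2$, so $a<\pi/3$. By (3), $D\ge3$. Since $p(a,a)=(1+V^2/(4\sin^4a))^{-1/2}$, we get
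$$u_j=v_j=u'':=p(a,a)/D<u'.$$

In each case $r_j$ is a constant $r\in(0,1)$ with $r+1/r=1/u$. So the two constants satisfy $r''<r'$.

Let $X=(\mathsf{LLRR})^k$, $Y=\mathsf L^{4k}$ and $m=4k$. Then $\mathbb P[X]=\mathbb P[Y]=\alpha^{2m}$, whereas $\Lambda(X)/\Lambda(Y)\asymp(r'/r'')^m$. By Lemma 5(a), we can fix $k$ so large that
$$\Lambda(wXw')\ge e\,\Lambda(wYw')\qquad\text{for all words }w,w'.\tag{14}$$

Let $q_0$ be the law of $m$ consecutive blocks under $\mathbb P$. For $0<\varepsilon<\alpha^{2m}$, obtain $q_\varepsilon$ from $q_0$ by moving mass $\varepsilon$ from $Y$ to $X$. Since $q_0(X)=q_0(Y)$,
$$h(q_\varepsilon)=mh-O(\varepsilon^2).$$
To sample $\mathbb P_{q_\varepsilon}$, cut a sample of $\mathbb P$ into words of $m$ blocks, and replace each $Y$ by $X$ independently with probability $\varepsilon\alpha^{-2m}$. Almost surely, $\varepsilon n+o(n)$ of the first $n$ words are replaced. So (11) and (14) give
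$$\chi(q_\varepsilon)\le m\chi_V-\varepsilon.$$
The measure $\mathcal E_*\mathbb P_{q_\varepsilon}$ is carried by $\Sigma_V$. By (12), for small $\varepsilon>0$,
$$1\ge\dim_H\Sigma_V\ge\frac{mh-O(\varepsilon^2)}{m\chi_V-\varepsilon}>\frac h{\chi_V}=d_V.$$
In particular $d_V<1$. This completes the proof. ∎
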